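\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\dd}{\mathrm{d}}

\title{\bf Gauss Without Gaps: Tight Bounds for Private Matrix Approximation
via Coupled Dyson Brownian Motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gaussian mechanism privately approximates a symmetric matrix $M$ by a matrix with
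prescribed spectrum $\lambda$: it adds noise to $M$ and then replaces the eigenvalues by
$\lambda$. We determine its mean squared Frobenius error to within a factor of $6$, for every
$M$, every $\lambda$ and every noise level. In particular, the error is never more than twice
the value predicted by first-order perturbation theory. This removes all eigenvalue-gap
assumptions from a theorem of Mangoubi and Vishnoi and sharpens its conclusion. We also prove
sub-Gaussian tail bounds. Finally, we show that on every spectrum, no
$(\eps,\delta)$-differentially private mechanism with input $M$ improves the squared error by
more than a factor $O(\log\frac1\delta)$. As applications, we obtain the exact order of the
error for rank-$k$ covariance approximation and for subspace recovery. The upper bound comes
from coupling two Dyson Brownian motions: for complex noise the coupling yields a nonnegative
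supermartingale, and a convexity argument transfers the resulting inequality to real noise.
\end{abstract}

\tableofcontents

\section{Introduction}

Many statistics of a dataset $A\in\R^{m\times d}$ are computed from the eigenvectors of its
covariance matrix $M=A^\top A$. When the rows of $A$ describe individuals, one would like to
release these statistics under differential privacy (DP). We use the model of
\cite{MV22}. Rows have Euclidean norm at most $1$, and their number is not restricted. Two
covariance matrices are \emph{neighbors} if they come from datasets that differ in one row. A
mechanism $\cA$ takes the covariance matrix as input. It is $(\eps,\delta)$-DP if
$\mathbb P(\cA(M)\in S)\le e^{\eps}\,\mathbb P(\cA(M')\in S)+\delta$ for all neighbors $M,M'$ and all
events $S$.

{\bf The problem.}
Write $M=V\Sigma V^\top$, where $V$ is orthogonal, $\Sigma=\diag(\sigma)$ and
$\sigma_1\ge\dots\ge\sigma_d$. Given $\lambda_1\ge\dots\ge\lambda_d$, put $\Lambda=\diag(\lambda)$.
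The goal is to approximate $H=V\Lambda V^\top$ in Frobenius norm. The choice
$\lambda=(1,\dots,1,0,\dots,0)$ gives subspace recovery, and the choice
$\lambda=(\sigma_1,\dots,\sigma_k,0,\dots,0)$ gives rank-$k$ covariance approximation. The Gaussian
mechanism computes
\begin{equation}\label{eq:mech}
\hat M=M+\sqrt{\tau}\,Z,\qquad Z=\tfrac1{\sqrt2}(G+G^\top),
\end{equation}
where $G$ has i.i.d.\ $N(0,1)$ entries. It then diagonalizes $\hat M=\hat V\diag(\hat\sigma)\hat V^\top$,
with $\hat\sigma_1\ge\dots\ge\hat\sigma_d$, and outputs $\hat H=\hat V\Lambda\hat V^\top$. For
$\eps,\delta\in(0,1)$ it is $(\eps,\delta)$-DP when $\tau=4\log(1.25/\delta)/\eps^2$, which is the
noise level in \cite{MV22}.

{\bf Related work.}
Dwork, Talwar, Thakurta and Zhang \cite{DTTZ14} analyzed this mechanism with deterministic
perturbation inequalities, such as the Davis--Kahan theorem \cite{DK70}. Mangoubi and Vishnoi
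\cite{MV22} introduced Dyson Brownian motion \cite{Dyson62} into the analysis. For $\lambda$
supported on the first $k$ coordinates, they proved
\begin{equation}\label{eq:MV}
\E\|\hat H-H\|_F^2\le O(\tau)\sum_{i\le k}\sum_{j>i}
\frac{(\lambda_i-\lambda_j)^2}{(\sigma_i-\max(\sigma_j,\sigma_{k+1}))^2},
\end{equation}
assuming that each of the first $k$ gaps $\sigma_i-\sigma_{i+1}$ is at least of order
$\sqrt{\tau d}$. They left open whether the assumption can be weakened, whether \eqref{eq:MV} is
tight, and whether it has a version with exponential tails.

{\em Later work on private approximation.}
For rank-$k$ approximation, Mangoubi and Vishnoi \cite{MV23,MV25} reduced the assumption to
$\sigma_k-\sigma_{k+1}=\Omega(\sqrt{\tau d})$ by switching to complex noise. Their bound on the
Frobenius error is $\sqrt{\tau kd}\,\sigma_k/(\sigma_k-\sigma_{k+1})$, up to a factor
$(\log d)^{O(\log\log d)}$. The paper \cite{MV25} also has a companion bound for subspace recovery.
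Tran, Vishnoi and Vu \cite{TVV25} proved a spectral-norm bound under the same kind of gap
condition. It gives the Frobenius bound above for real noise, with high probability and without
the extra factor.

{\em Perturbation bounds and lower bounds.}
Refinements of the Davis--Kahan theorem are known under relative-gap conditions \cite{JW20},
for low-rank signals \cite{OVW24}, and under moderate-gap conditions \cite{TV25}. In the other
direction, Wahl \cite{Wahl21} proved a lower bound, valid for every spectrum, for estimating the
top-$k$ eigenspace of $M$ from \eqref{eq:mech}. We know of no earlier upper bound that matches
it for every spectrum.

{\em It is therefore natural to ask for the true order of $\E\|\hat H-H\|_F^2$ as a function of
$\sigma$, $\lambda$ and $\tau$, with no hypothesis on any of them, and to ask whether another private
mechanism can do better.}

{\bf Our contribution.}
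Theorem \ref{thm:main} answers the first question. It shows that \eqref{eq:MV} holds for every
symmetric matrix, with the larger denominators $(\sigma_i-\sigma_j)^2$ and with the constant $4$. It
also gives a smaller quantity that equals the error up to a factor of $6$ in all regimes.
Theorem \ref{thm:tail} supplies sub-Gaussian tails. Theorem \ref{thm:dp} answers the second question
up to a factor $O(\log\frac1\delta)$, which cannot be removed in general, and up to a constant
factor under concentrated DP.

The proofs in \cite{MV22,MV25} integrate the stochastic differential equation for the eigenvectors.
This requires control of inverse squared gaps along the whole path. We instead write the error as
a derivative of an expected weighted sum of \emph{eigenvalues}, and we estimate this derivative by
coupling two eigenvalue processes. No lower bound on any gap is needed.

Several ingredients are borrowed. The diffusion viewpoint is from \cite{MV22}. The usefulness of
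complex noise, and the fact that the coupling preserves the order of gaps, are from
\cite{MV23,MV25}. The linear equation for the difference of two coupled motions is familiar from
\cite{BEYY16}. Our lower bounds adapt the equivariant Cram\'er--Rao method of \cite{Wahl21}. The main
new steps are the supermartingale in Lemma \ref{lem:complex} and the comparison of real and
complex noise in Lemma \ref{lem:compare}.

\section{Results}

Let $\Delta_{ij}=|\sigma_i-\sigma_j|$. We use the conventions $0/0=0$ and $x/0=\infty$ for $x>0$.
For $\mu,\lambda\in\R^d$ define
\begin{equation}\label{eq:R}
\cE(\mu)=\sum_{i<j}\frac{(\mu_i-\mu_j)^2}{\Delta_{ij}^2},\qquad
\cR_\tau(\lambda)=\min_{\mu\in\R^d}\Big\{\|\lambda-\mu\|_2^2+2\tau\,\cE(\mu)\Big\}.
\end{equation}
When the $\sigma_i$ are distinct and $\tau\to0$, first-order perturbation theory predicts the
squared error $2\tau\cE(\lambda)$. The quantity $\cR_\tau$ allows one to smooth $\lambda$ first, at a
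price, so it is always finite.

To give a closed form for $\cR_\tau$, let $\eta_i$ be the unique positive number such that
\begin{equation}\label{eq:eta}
\sum_{j=1}^d q_{ij}=1,\qquad\text{where}\quad q_{ij}=\frac{\tau}{(\Delta_{ij}+\eta_i)^2}.
\end{equation}
The sum includes $j=i$, so $\sqrt\tau\le\eta_i\le\sqrt{\tau d}$. One can think of $\eta_i$ as the
distance within which the noise cannot tell other eigenvalues from $\sigma_i$. (A similar scale
occurs in Biane's description of free convolution with a semicircle \cite{Biane97}.) Put
\[
\cD_\tau(\lambda)=\sum_{i,j}q_{ij}(\lambda_i-\lambda_j)^2
=\tau\sum_{i,j}\frac{(\lambda_i-\lambda_j)^2}{(|\sigma_i-\sigma_j|+\eta_i)^2}.
\]
Throughout, $c$, $C$ and the constants in $O(\cdot)$, $\Omega(\cdot)$, $\Theta(\cdot)$ are positive and
universal.

\begin{theorem}[\bf Main result]\label{thm:main}
Let $M=V\Sigma V^\top$ be any real symmetric $d\times d$ matrix, let
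$\lambda_1\ge\dots\ge\lambda_d$, and let $\tau>0$. The output of the Gaussian mechanism
\eqref{eq:mech} satisfies
\begin{equation}\label{eq:first}
\E\|\hat V\Lambda\hat V^\top-V\Lambda V^\top\|_F^2\le
4\tau\sum_{i<j}\frac{(\lambda_i-\lambda_j)^2}{(\sigma_i-\sigma_j)^2}
\end{equation}
and
\begin{equation}\label{eq:two}
\cR_\tau(\lambda)\le\E\|\hat V\Lambda\hat V^\top-V\Lambda V^\top\|_F^2\le6\,\cR_\tau(\lambda).
\end{equation}
Moreover, $\frac1{11}\cD_\tau(\lambda)\le\cR_\tau(\lambda)\le660\,\cD_\tau(\lambda)$.
\end{theorem}

If $M$ has repeated eigenvalues, the theorem holds for every choice of $V$. Inequality
\eqref{eq:first} implies \eqref{eq:MV}, with no gap assumption. The next result gives tail
bounds.

\begin{theorem}[\bf High-probability bounds]\label{thm:tail}
In the setting of Theorem \ref{thm:main}, let
$\kappa=\max_{i<d}\frac{\lambda_i-\lambda_{i+1}}{\sigma_i-\sigma_{i+1}}$ and $\alpha\in(0,1)$. Each of the
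following holds with probability at least $1-\alpha$:
\[
\|\hat H-H\|_F^2\le C\tau\Big(\cE(\lambda)+\kappa^2\log\frac e\alpha\Big),\qquad\quad
\|\hat H-H\|_F^2\le C\,\cR_\tau(\lambda)\log\frac e\alpha .
\]
\end{theorem}

The same quantity $\cR$ limits every private mechanism, even one that is designed for the
spectrum $\sigma$. The definition of zero-concentrated DP (zCDP) is recalled in Section
\ref{sec:prelim}.

\begin{theorem}[\bf Lower bound for all private mechanisms]\label{thm:dp}
Let $0<\eps\le1$. Let $\cA$ be a mechanism from positive semidefinite $d\times d$ matrices to
$\R^{d\times d}$ that is either $(\eps,\delta)$-DP with $\delta\le\eps^2/8$, or $\frac{\eps^2}2$-zCDP.
Let $\sigma_1\ge\dots\ge\sigma_d\ge0$ and $\lambda\in\R^d$. If $V$ is a Haar-distributed orthogonal
matrix, then
\[
\E\|\cA(V\Sigma V^\top)-V\Lambda V^\top\|_F^2\ge c\,\cR_{1/\eps^2}(\lambda).
\]
\end{theorem}

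By \eqref{eq:R}, $\cR_{a\tau}\le a\cR_\tau$ for $a\ge1$. So, on every spectrum, the squared error of the
Gaussian mechanism is within $O(\log\frac1\delta)$ of the best worst-case error over $V$. With
$\tau=1/\eps^2$ the mechanism is $\frac{\eps^2}2$-zCDP, and in that class it is optimal up to a
constant.

The factor $\log\frac1\delta$ cannot be removed in general. For $d=2$, adding Laplace noise of scale
$3/\eps$ to the three free entries of $M$ is $(\eps,0)$-DP, and by the Davis--Kahan theorem it has
squared error $O(\eps^{-2})\cE(\lambda)$. The Gaussian mechanism has squared error
$\Theta(\tau)\cE(\lambda)$ once $\Delta_{12}\ge\sqrt\tau$.

Theorem \ref{thm:dp} concerns mechanisms whose input is $M$. It does not cover algorithms that read
the individual rows of $A$, which can do better on special datasets \cite{SS21}.

\paragraph{Application to covariance matrix approximation:}
Let $M_k=\sum_{i\le k}\sigma_iv_iv_i^\top$ and $\hat M_k=\sum_{i\le k}\hat\sigma_i\hat v_i\hat v_i^\top$,
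where $v_i$ and $\hat v_i$ are the columns of $V$ and $\hat V$. Define
\[
S_k=\sum_{i\le k<j}\frac{\tau}{(\sigma_i-\sigma_j+\eta_i)^2}.
\]

\begin{corollary}[\bf Rank-$k$ covariance matrix approximation]\label{cor:cov}
For every positive semidefinite $M$, every $k\in[d]$ and every $\tau>0$,
\[
\E\|\hat M_k-M_k\|_F^2=\Theta\big(\tau kd+\sigma_k^2S_k\big).
\]
If $k<d$ and $\sigma_k>\sigma_{k+1}$, then for every $\alpha\in(0,1)$, with probability at least $1-\alpha$,
\[
\|\hat M_k-M_k\|_F^2\le C\tau\Big(\frac{\sigma_k}{\sigma_k-\sigma_{k+1}}\Big)^2
\Big(kd+\log\frac e\alpha\Big).
\]
\end{corollary}

The second bound has the same order as the Frobenius bound in \cite{TVV25}, with an explicit tail.
The first can be much smaller. For example, let $d$ be even, $k=d/2$, and $\sigma_i=g(d-i)$ with
$g\ge\sqrt\tau$. Then $\eta_i\le3g$, so $S_k=\Theta(\tau g^{-2}\log d)$ and the squared error is
$\Theta(\tau d^2\log d)$. The bound \eqref{eq:MV} gives $O(\tau d^3)$, and the bounds quoted above from
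\cite{MV25,TVV25} give at best $O(\tau d^4)$. All three require $g=\Omega(\sqrt{\tau d})$.

\paragraph{Application to subspace recovery:}
Let $P_k=\sum_{i\le k}v_iv_i^\top$ and $\hat P_k=\sum_{i\le k}\hat v_i\hat v_i^\top$.

\begin{corollary}[\bf Subspace recovery]\label{cor:sub}
For every real symmetric $M$, every $k\in[d]$ and every $\tau>0$,
\[
\E\|\hat P_k-P_k\|_F^2=\Theta(S_k)\qquad\text{and}\qquad
\E\|\hat P_k-P_k\|_F^2\le4\tau\sum_{i\le k<j}\frac1{(\sigma_i-\sigma_j)^2}.
\]
\end{corollary}

The lower bound of \cite{Wahl21} for this model is, up to a constant, the largest value of
$\sum_{i\le k<j}x_{ij}$ over doubly substochastic arrays with $x_{ij}\le2\tau/\Delta_{ij}^2$. By Lemma
\ref{lem:closed} below, $x_{ij}=q_{ij}/4$ is such an array. So Corollary \ref{cor:sub} shows that
$\hat P_k$ attains that lower bound, up to a constant, for every spectrum.

\section{Preliminaries}\label{sec:prelim}

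\paragraph{Privacy.}
A mechanism is $\rho$-zCDP if, for all $a>1$, its output laws on neighbors have R\'enyi divergence
of order $a$ at most $\rho a$ \cite{BS16}. If two inputs have a common neighbor, then the output laws
on these two inputs satisfy the DP inequality with parameters $(2\eps,(1+e^\eps)\delta)$, or the zCDP
inequality with parameter $4\rho$, respectively. This is group privacy \cite{DR14,BS16}.

In the Euclidean space of symmetric matrices with the Frobenius norm, $\sqrt\tau Z$ is an isotropic
Gaussian with variance $2\tau$ in each coordinate, and neighbors are at distance at most $\sqrt2$.
The privacy claims made above for \eqref{eq:mech} follow from this, by
\cite[Theorem A.1]{DR14} and \cite{BS16}.

\paragraph{Dyson Brownian motion.}
Let $B_1(t)$ be real symmetric Brownian motion, with off-diagonal variance $t$ and diagonal variance
$2t$. Let $B_2(t)$ be Hermitian Brownian motion, with $\E|B_2(t)_{ij}|^2=t$ for all $i,j$. Then
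\begin{equation}\label{eq:split}
B_1(\tau)\overset{d}{=}\sqrt\tau Z,\qquad B_2(2\tau)\overset{d}{=}B_1(\tau)+\mathrm{i}J,
\end{equation}
where $J$ is an independent real antisymmetric matrix with i.i.d.\ $N(0,\tau)$ entries above the
diagonal. The laws of $Z$ and $J$ are invariant under orthogonal conjugation.

\begin{lemma}[{\cite[Theorem 4.3.2 and Lemma 4.3.3]{AGZ10}}, with time rescaled]\label{lem:dbm}
Let $\beta\in\{1,2\}$, let $x_1>\dots>x_d$, and let $W$ be a standard Brownian motion in $\R^d$. The
system
\begin{equation}\label{eq:dbm}
\dd\gamma_i=\sqrt{2/\beta}\;\dd W_i+\sum_{l\ne i}\frac{\dd t}{\gamma_i-\gamma_l},\qquad\gamma(0)=x,
\end{equation}
has a unique strong solution. Almost surely $\gamma_1(t)>\dots>\gamma_d(t)$ for all $t\ge0$. The
solution has the law of the ordered eigenvalue process of $\diag(x)+B_\beta(t)$.
\end{lemma}

\paragraph{Eigenvalue bounds.}
Let $\gamma_i(Y)$ be the $i$-th largest eigenvalue of a Hermitian matrix $Y$. For nonincreasing
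$\lambda$, put
\[
K(Y)=\sum_i\lambda_i\gamma_i(Y)=\max_{U\text{ unitary}}\operatorname{tr}(U\Lambda U^*Y).
\]
The second expression (see \cite{Bhatia97}) shows that $K$ is convex, subadditive and Lipschitz. If
$Y$ is real symmetric with simple spectrum and unit eigenvectors $u_i$, then $K$ is differentiable
at $Y$, with gradient $H_\lambda(Y)=\sum_i\lambda_iu_iu_i^\top$. Note that $\hat H=H_\lambda(\hat M)$.

We also use Weyl's inequalities, the Hoffman--Wielandt inequality
$\sum_i(\gamma_i(Y)-\gamma_i(Y'))^2\le\|Y-Y'\|_F^2$ \cite{Bhatia97}, and the standard bound
$\E\|Z\|_2^2=O(d)$.

\paragraph{Gaussian concentration.}
We write $\|\cdot\|_{L^p}$ for the $L^p$ norm of a random variable. If $f$ is Lipschitz, $g$ is a standard
Gaussian vector and $p\ge1$, then the Maurey--Pisier inequality \cite{Pisier86} gives
\begin{equation}\label{eq:pisier}
\|f(g)-\E f(g)\|_{L^p}\le\frac\pi2\sqrt p\;\big\|\,\|\nabla f(g)\|_2\big\|_{L^p}.
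\end{equation}

\section{Proof Overview of Theorem \ref{thm:main} -- Main Result}\label{sec:overview}

This section states the lemmas, which are proved in Section \ref{sec:lemmas}. By orthogonal
invariance we take $V=I$, so that $M=\Sigma$ and $H=\Lambda$. In Steps 1--4 the $\sigma_i$ are distinct and
$\lambda$ is nonincreasing. Repeated eigenvalues are treated in Section \ref{sec:main}.

\subsection{Step 1: Expressing the error as a derivative}

Define
\[
F_\R(x)=\E K\big(\diag(x)+B_1(\tau)\big),\qquad F_\C(x)=\E K\big(\diag(x)+B_2(2\tau)\big).
\]
The matrix $\hat M$ almost surely has simple spectrum, and $K$ is Lipschitz. By dominated convergence,
the derivative of $s\mapsto F_\R(\sigma+s\lambda)$ at $s=0$ is $\E\langle\hat H,\Lambda\rangle$. Since
$\|\hat H\|_F=\|\lambda\|_2$,
\begin{equation}\label{eq:deriv}
\E\|\hat H-\Lambda\|_F^2=2\|\lambda\|_2^2-2\lim_{s\downarrow0}\frac{F_\R(\sigma+s\lambda)-F_\R(\sigma)}s .
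\end{equation}
It remains to bound the increment of $F_\R$ from below.

\subsection{Step 2: Coupling two Dyson Brownian motions}

We run \eqref{eq:dbm} from $\sigma$ and from $\sigma+s\lambda$ with the same noise. The second process
starts with larger gaps, and it keeps them. This was shown in \cite{MV23,MV25}. We include a proof,
through a lemma that we use again in Section \ref{sec:main}.

\begin{lemma}[\bf Order preservation]\label{lem:order}
For $i\ne l$, let $c_{il}(t)=c_{li}(t)\ge0$ be continuous, with $c_{il}(t)\ge c_{i'l'}(t)$ whenever
$i'\le i<l\le l'$. Suppose that $\dot w_i=\sum_{l\ne i}c_{il}(t)(w_l-w_i)$ and
$w_1(0)\ge\dots\ge w_d(0)$. Then $w_1(t)\ge\dots\ge w_d(t)$ for all $t\ge0$.
\end{lemma}

\begin{lemma}[\bf Coupling]\label{lem:couple}
Let $\beta\in\{1,2\}$ and $s>0$. Let $\gamma$ and $\gamma'$ solve \eqref{eq:dbm} with the same $W$, started
from $\sigma$ and from $\sigma+s\lambda$. Almost surely, the vector $\gamma'(t)-\gamma(t)$ has
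nonincreasing coordinates for every $t\ge0$.
\end{lemma}

\subsection{Step 3: A supermartingale for complex noise}

The drift of $\langle\lambda,\gamma(t)\rangle$ is $h(\gamma(t))$, where
\[
h(x)=\sum_{i<j}\frac{\lambda_i-\lambda_j}{x_i-x_j}.
\]
For $\beta=2$ this function is harmonic for the process \eqref{eq:dbm}. Together with the coupling,
this makes $h(\gamma)-h(\gamma')$ a nonnegative local martingale. Its expectation is therefore at most
its initial value, however small the gaps become later.

\begin{lemma}[\bf Complex noise]\label{lem:complex}
For $s>0$, we have $F_\C(\sigma+s\lambda)-F_\C(\sigma)\ge s\big(\|\lambda\|_2^2-2\tau\cE(\lambda)\big)$.
\end{lemma}

\subsection{Step 4: From complex noise to real noise}

For $\beta=1$ the function $h$ is not harmonic. However, by \eqref{eq:split}, complex noise is real noise
plus an independent rotation-invariant term. Such a term can only decrease the increment.

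\begin{lemma}[\bf Comparison]\label{lem:compare}
For $s>0$, we have $F_\R(\sigma+s\lambda)-F_\R(\sigma)\ge F_\C(\sigma+s\lambda)-F_\C(\sigma)$.
\end{lemma}

These two lemmas and \eqref{eq:deriv} give \eqref{eq:first}. Applying \eqref{eq:first} to the
minimizer in \eqref{eq:R} gives the upper bound in \eqref{eq:two}.

\subsection{Step 5: The matching lower bound}

The two terms in \eqref{eq:R} are a squared bias and a variance. The mean of an equivariant
estimator is a diagonal matrix $\diag(\mu)$, and its variance is at least $2\tau\cE(\mu)$.

\begin{lemma}[\bf Equivariant estimators]\label{lem:cr}
Let $f$ be a measurable map from real symmetric matrices with simple spectrum to real symmetric
matrices. Suppose that $f$ has at most linear growth and that $f(QYQ^\top)=Qf(Y)Q^\top$ for all
orthogonal $Q$. Then for all $\sigma$ and $\lambda$,
\[
\E\|f(\Sigma+\sqrt\tau Z)-\Lambda\|_F^2\ge\cR_\tau(\lambda).
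\]
\end{lemma}

\subsection{Step 6: The closed form}

\begin{lemma}[\bf Closed form]\label{lem:closed}
For all $\sigma$ and all $i,j$, we have $|\eta_i-\eta_j|\le\Delta_{ij}$, $q_{ij}\le4q_{ji}$ and
$\sum_lq_{lj}\le4$. For all $\lambda\in\R^d$,
\[
\cD_\tau(\lambda)\le10\|\lambda\|_2^2\qquad\text{and}\qquad
\tfrac1{11}\cD_\tau(\lambda)\le\cR_\tau(\lambda)\le660\,\cD_\tau(\lambda).
\]
\end{lemma}

\section{Proof of Lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:order}]
Let $g_m=w_m-w_{m+1}$. Subtracting the equations for $w_m$ and $w_{m+1}$ gives
\[
\dot g_m=\sum_{l<m}(c_{ml}-c_{m+1,l})(w_l-w_m)+\sum_{l>m+1}(c_{m+1,l}-c_{ml})(w_{m+1}-w_l)-b_mg_m,
\]
where $b_m=2c_{m,m+1}+\sum_{l<m}c_{m+1,l}+\sum_{l>m+1}c_{ml}$. The coefficients in the two sums are
nonnegative. Each difference of $w$'s in these sums is a sum of gaps $g_n$ with $n\ne m$. Hence
$\dot g=\Gamma(t)g$, where $\Gamma(t)$ is continuous and has nonnegative off-diagonal entries.

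On a bounded time interval, choose $b$ such that $\Gamma(t)+bI$ is entrywise nonnegative. Then every
term of the Picard series for $e^{bt}g(t)$ is entrywise nonnegative, because $g(0)$ is.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:couple}]
The noise cancels in $w=\gamma'-\gamma$. So $w(0)=s\lambda$, and
\[
\dot w_i=\sum_{l\ne i}\Big(\frac1{\gamma'_i-\gamma'_l}-\frac1{\gamma_i-\gamma_l}\Big)
=\sum_{l\ne i}\frac{w_l-w_i}{(\gamma_i-\gamma_l)(\gamma'_i-\gamma'_l)} .
\]
Both processes stay strictly ordered. Hence the coefficients
$c_{il}=1/((\gamma_i-\gamma_l)(\gamma'_i-\gamma'_l))$ satisfy the hypotheses of Lemma \ref{lem:order} along
almost every path.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:complex}]
Take $\gamma,\gamma'$ as in Lemma \ref{lem:couple} with $\beta=2$, and put
$N(t)=h(\gamma(t))-h(\gamma'(t))$. By \eqref{eq:dbm},
\begin{equation}\label{eq:incr}
\langle\lambda,\gamma'(2\tau)-\gamma(2\tau)\rangle=s\|\lambda\|_2^2-\int_0^{2\tau}N(t)\,\dd t .
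\end{equation}
By Lemma \ref{lem:dbm}, the left side has expectation $F_\C(\sigma+s\lambda)-F_\C(\sigma)$.

\emph{$N$ is nonnegative.} For $i<j$ we have $\lambda_i-\lambda_j\ge0$, and Lemma \ref{lem:couple} gives
$\gamma'_i-\gamma'_j\ge\gamma_i-\gamma_j>0$.

\emph{$N$ is a local martingale.} Let $\Pi(x)=\prod_{i<j}(x_i-x_j)$, and let $\nabla^2$ denote the
Laplacian. The polynomial $\nabla^2\Pi$ is antisymmetric, hence divisible by $\Pi$. Its degree is
smaller than that of $\Pi$, so it is zero. Therefore the generator of \eqref{eq:dbm} for $\beta=2$ acts by
\[
\tfrac12\nabla^2f+\langle\nabla\log\Pi,\nabla f\rangle=\frac{\nabla^2(\Pi f)}{2\Pi}.
\]
Now $\Pi h=\langle\lambda,\nabla\Pi\rangle$ is a directional derivative of the harmonic function $\Pi$, so
$\nabla^2(\Pi h)=0$. The function $h$ is smooth on $\{x_1>\dots>x_d\}$, and neither process leaves this
set. By It\^o's lemma, $h(\gamma(t))$ and $h(\gamma'(t))$ are local martingales in the filtration of $W$.

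A nonnegative local martingale is a supermartingale, by Fatou's lemma. Thus, for every $t$,
\[
\E N(t)\le N(0)=\sum_{i<j}\frac{s(\lambda_i-\lambda_j)^2}{\Delta_{ij}\,(\Delta_{ij}+s(\lambda_i-\lambda_j))}
\le s\,\cE(\lambda).
\]
Taking expectations in \eqref{eq:incr} proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
Take $\gamma,\gamma'$ as in Lemma \ref{lem:couple} with $\beta=1$, evaluated at time $\tau$. Let $J$ be as in
\eqref{eq:split} and independent of $W$.

The real symmetric matrix $\Sigma+B_1(\tau)$ is diagonalized by an orthogonal matrix, and conjugating
the independent matrix $J$ by it does not change the law of $J$. Since $K$ depends only on
eigenvalues, \eqref{eq:split} and Lemma \ref{lem:dbm} give
\[
F_\C(\sigma)=\E K(\diag(\gamma)+\mathrm iJ),\qquad\text{and likewise}\qquad
F_\C(\sigma+s\lambda)=\E K(\diag(\gamma')+\mathrm iJ).
\]
By subadditivity of $K$,
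\[
K(\diag(\gamma')+\mathrm iJ)-K(\diag(\gamma)+\mathrm iJ)\le K(\diag(\gamma'-\gamma))
=\langle\lambda,\gamma'-\gamma\rangle .
\]
The equality holds because $\gamma'-\gamma$ is nonincreasing, by Lemma \ref{lem:couple}. The right side
has expectation $F_\R(\sigma+s\lambda)-F_\R(\sigma)$.
\end{proof}

For the next proof, and again in Section \ref{sec:dp}, fix $i<j$ and let $Q_\theta$ be the rotation by
$\theta$ that sends $e_i$ to $e_i\cos\theta+e_j\sin\theta$ and fixes $e_l$ for $l\ne i,j$. For a symmetric
matrix $X$,
\begin{equation}\label{eq:rot}
(Q_\theta XQ_\theta^\top)_{ij}=\tfrac12(X_{ii}-X_{jj})\sin2\theta+X_{ij}\cos2\theta .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:cr}]
Let $X=f(\Sigma+\sqrt\tau Z)$, and let $\bar f(Y)=\E f(Y+\sqrt\tau Z)$. The function $\bar f$ is smooth, and
$\bar f(QYQ^\top)=Q\bar f(Y)Q^\top$ for orthogonal $Q$. Taking $Q$ diagonal with entries $\pm1$ shows that
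$\E X=\bar f(\Sigma)=\diag(\mu)$ for some $\mu\in\R^d$.

Fix $i<j$, and differentiate the $(i,j)$ entry of the identity
$\bar f(Q_\theta\Sigma Q_\theta^\top)=Q_\theta\diag(\mu)Q_\theta^\top$ at $\theta=0$. The derivative of
$Q_\theta\Sigma Q_\theta^\top$ is $(\sigma_i-\sigma_j)(e_ie_j^\top+e_je_i^\top)$. Differentiating the Gaussian
density shows that the derivative of $\bar f$ at $\Sigma$ in the direction $e_ie_j^\top+e_je_i^\top$ is
$\tau^{-1/2}\E[Z_{ij}X]$. Hence, by \eqref{eq:rot},
\[
\mu_i-\mu_j=(\sigma_i-\sigma_j)\,\tau^{-1/2}\,\E[Z_{ij}X_{ij}].
\]
If $\sigma_i=\sigma_j$, this gives $\mu_i=\mu_j$. Otherwise the Cauchy--Schwarz inequality gives
$\E X_{ij}^2\ge\tau(\mu_i-\mu_j)^2/\Delta_{ij}^2$. Therefore
\[
\E\|X-\Lambda\|_F^2\ge\|\mu-\lambda\|_2^2+2\sum_{i<j}\E X_{ij}^2
\ge\|\mu-\lambda\|_2^2+2\tau\cE(\mu)\ge\cR_\tau(\lambda).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:closed}]
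For every $l$ we have $\Delta_{jl}+(\eta_i+\Delta_{ij})\ge\Delta_{il}+\eta_i$. By \eqref{eq:eta}, this gives
$\eta_j\le\eta_i+\Delta_{ij}$, and the same holds with $i,j$ exchanged. It follows that
$\Delta_{ij}+\eta_j\le2(\Delta_{ij}+\eta_i)$, that is, $q_{ij}\le4q_{ji}$. So the column sums of $q$ are at most
$4$.

Write $\cD=\cD_\tau$. Its square root is a seminorm, and for every $\nu\in\R^d$,
\[
\cD(\nu)\le2\sum_{i,j}q_{ij}(\nu_i^2+\nu_j^2)\le10\|\nu\|_2^2,\qquad\cD(\nu)\le2\tau\cE(\nu).
\]
Hence $\cD(\lambda)^{1/2}\le\sqrt{10}\,\|\lambda-\mu\|_2+(2\tau\cE(\mu))^{1/2}$ for every $\mu$. The
Cauchy--Schwarz inequality now gives $\cD(\lambda)\le11\cR_\tau(\lambda)$.

For the reverse inequality, choose $\mu_i=\sum_lq_{il}\lambda_l$. Put $D_i=\sum_lq_{il}(\lambda_l-\lambda_i)^2$, so
that $\sum_iD_i=\cD(\lambda)$. By Jensen's inequality $(\mu_i-\lambda_i)^2\le D_i$, and so
$\|\lambda-\mu\|_2^2\le\cD(\lambda)$. If $\Delta_{ij}=0$, then $\mu_i=\mu_j$. Thus $2\tau\cE(\mu)$ is the sum of
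$\tau(\mu_i-\mu_j)^2/\Delta_{ij}^2$ over the ordered pairs $(i,j)$ with $\Delta_{ij}>0$. We split these pairs
into two classes.

\emph{Pairs with $\Delta_{ij}>\eta_i/4$.} Here $\tau/\Delta_{ij}^2\le25q_{ij}$. These pairs contribute at most
\[
25\,\cD(\mu)\le25\big(\cD(\lambda)^{1/2}+\sqrt{10}\,\|\lambda-\mu\|_2\big)^2\le434\,\cD(\lambda).
\]

\emph{Pairs with $0<\Delta_{ij}\le\eta_i/4$.} For any $l$, the ratio
$r=(\Delta_{jl}+\eta_j)/(\Delta_{il}+\eta_i)$ satisfies $|r-1|\le2\Delta_{ij}/\eta_i\le\frac12$. Therefore
\[
|q_{jl}-q_{il}|=|r^{-2}-1|\,q_{il}\le6|r-1|\,q_{il}\le12\,\frac{\Delta_{ij}}{\eta_i}\,q_{il}.
\]
The rows of $q$ sum to $1$, so
\[
|\mu_j-\mu_i|=\Big|\sum_l(q_{jl}-q_{il})(\lambda_l-\lambda_i)\Big|\le12\,\frac{\Delta_{ij}}{\eta_i}\sqrt{D_i}.
\]
Also $\tau/\eta_i^2\le\frac{25}{16}q_{ij}$ for these pairs. They contribute at most
$144\cdot\frac{25}{16}\sum_{i,j}q_{ij}D_i=225\,\cD(\lambda)$.

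Adding the three bounds gives $\cR_\tau(\lambda)\le660\,\cD(\lambda)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} -- Main Result}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound in \eqref{eq:two} is Lemma \ref{lem:cr} with $f=H_\lambda$. The last assertion is part of
Lemma \ref{lem:closed}. It remains to prove the two upper bounds.

\emph{Reduction to distinct eigenvalues.} Replace $\sigma_i$ by $\sigma_i-i/n$. This increases every
$\Delta_{ij}$ with $i\ne j$, so it does not increase $\cE$, $\cR_\tau$ or $\kappa$. As $n\to\infty$, the law of $\hat M$
converges in total variation. The error $\|H_\lambda(\hat M)-\Lambda\|_F$ is a bounded function of $\hat M$, so
all its moments converge. We may therefore assume that the $\sigma_i$ are distinct, here and in Section
\ref{sec:tail}.

\emph{Proof of \eqref{eq:first}.} By Lemmas \ref{lem:complex} and \ref{lem:compare}, the limit in
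\eqref{eq:deriv} is at least $\|\lambda\|_2^2-2\tau\cE(\lambda)$. So $\E\|\hat H-\Lambda\|_F^2\le4\tau\cE(\lambda)$.

\emph{Proof of the upper bound in \eqref{eq:two}.} Define the matrix $L$ by
$(Lw)_i=\sum_{l\ne i}(w_i-w_l)/\Delta_{il}^2$, so that $\cE(w)=w^\top Lw$. The minimizer in \eqref{eq:R} is
\[
\mu=(I+2\tau L)^{-1}\lambda=\int_0^\infty e^{-t}\,e^{-2\tau tL}\lambda\;\dd t .
\]
By Lemma \ref{lem:order} with $c_{il}=2\tau/\Delta_{il}^2$, each vector $e^{-2\tau tL}\lambda$ is nonincreasing.
Hence $\mu$ is nonincreasing, and \eqref{eq:first} applies to it.

The matrices $H_\lambda(\hat M)$ and $H_\mu(\hat M)$ have the same eigenvectors, so their distance is
$\|\lambda-\mu\|_2$. Thus
\begin{equation}\label{eq:tri}
\|H_\lambda(\hat M)-\Lambda\|_F\le2\|\lambda-\mu\|_2+\|H_\mu(\hat M)-\diag(\mu)\|_F .
\end{equation}
Taking $L^2$ norms and using the Cauchy--Schwarz inequality,
\[
\big(\E\|\hat H-\Lambda\|_F^2\big)^{1/2}\le2\|\lambda-\mu\|_2+\sqrt2\,\big(2\tau\cE(\mu)\big)^{1/2}
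\le\big(6\,\cR_\tau(\lambda)\big)^{1/2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:tail} -- High Probability Bounds}\label{sec:tail}

The error is not a continuous function of the noise. We place it between difference quotients of
$K$, which are Lipschitz.

\begin{proof}[Proof of Theorem \ref{thm:tail}]
As in Section \ref{sec:main}, let $V=I$ and let the $\sigma_i$ be distinct. We first show that, for $p\ge1$,
\begin{equation}\label{eq:mom}
\big\|\,\|\hat H-\Lambda\|_F^2\big\|_{L^p}\le C\tau\big(\cE(\lambda)+p\kappa^2\big).
\end{equation}
If $\kappa=0$, then $\lambda$ is constant and the error vanishes, so assume $\kappa>0$. For
$0\le s\le1/(2\kappa)$, put
\[
\ell_s=\|H_\lambda(\hat M-s\Lambda)-\Lambda\|_F^2,\qquad\phi(s)=2K(\hat M-s\Lambda)+2s\|\lambda\|_2^2 .
\]
The vector $\sigma-s\lambda$ is decreasing, and its gaps are at least half those of $\sigma$. So
\eqref{eq:first} gives $\E\ell_s\le16\tau\cE(\lambda)$.

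The function $\phi$ is convex, and for each fixed $s$ we have $\phi'(s)=\ell_s$ almost surely. Hence, for
$s<s'$, the quotient $T=(\phi(s')-\phi(s))/(s'-s)$ satisfies $\ell_s\le T\le\ell_{s'}$ almost surely. As a
function of $\hat M$, this quotient is Lipschitz, and almost everywhere
\[
\|\nabla T\|_F=\frac{2\,\|H_\lambda(\hat M-s'\Lambda)-H_\lambda(\hat M-s\Lambda)\|_F}{s'-s}
\le\frac{4\sqrt{\ell_{s'}}}{s'-s}.
\]
Apply \eqref{eq:pisier} to $T$, recalling that the noise has variance $2\tau$ in each coordinate. We get
\[
\|\ell_s\|_{L^p}\le\|T\|_{L^p}\le16\tau\cE(\lambda)+\frac{9\sqrt{p\tau}}{s'-s}\,\|\ell_{s'}\|_{L^p}^{1/2}.
\]
Take $s_n=(1-2^{-n})/(2\kappa)$ and $a_n=\|\ell_{s_n}\|_{L^p}$. Then
\[
a_n\le16\tau\cE(\lambda)+36\cdot2^n\kappa\sqrt{p\tau\,a_{n+1}}
\le16\tau\cE(\lambda)+2\cdot36^2\cdot4^np\tau\kappa^2+\tfrac18a_{n+1}.
\]
Multiply by $8^{-n}$ and sum over $n\ge0$. All the sums converge, since $a_n\le4\|\lambda\|_2^2$. This gives
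$a_0\le C\tau(\cE(\lambda)+p\kappa^2)$, which is \eqref{eq:mom}.

Next apply \eqref{eq:mom} to the minimizer $\mu$ from Section \ref{sec:main}. The value of $\kappa^2$ for $\mu$
is at most $\cE(\mu)$, so \eqref{eq:tri} gives
$\big\|\,\|\hat H-\Lambda\|_F^2\big\|_{L^p}\le Cp\,\cR_\tau(\lambda)$.

Both moment bounds extend to repeated eigenvalues, by the reduction in Section \ref{sec:main}. The
theorem follows from Markov's inequality with $p=\log(e/\alpha)$.
\end{proof}

\section{Proof of Theorem \ref{thm:dp} -- Lower Bound for Private Mechanisms}\label{sec:dp}

We follow the proof of Lemma \ref{lem:cr}, with finite rotations in place of derivatives. The next
lemma replaces the Gaussian computation. We write $\sd$ for standard deviation.

\begin{lemma}\label{lem:mean}
Let $\nu,\nu'$ be the output laws, on two inputs with a common neighbor, of a mechanism as in Theorem
\ref{thm:dp}. If $f$ is a real function with finite variance under both laws, then
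\[
|\E_{\nu'}f-\E_\nu f|\le15\eps\,(\sd_\nu f+\sd_{\nu'}f).
\]
\end{lemma}

\begin{proof}
In the zCDP case, group privacy bounds the R\'enyi divergence of order $2$ by $4\eps^2$. So
$\chi^2(\nu'\|\nu)\le e^{4\eps^2}-1\le54\eps^2$, and the claim follows from the Cauchy--Schwarz inequality.

In the other case, $\nu$ and $\nu'$ satisfy the DP inequality in both directions, with parameters $a=2\eps$ and
$b=(1+e^\eps)\delta\le\eps^2/2$. Let $p,p'$ be their densities with respect to a common measure. Put
\[
r'=(p'-e^ap)_+,\qquad r=(e^{-a}p-p')_+ .
\]
Then $r\le p$ and $r'\le p'$, and both $r$ and $r'$ have integral at most $b$. Considering the cases
$p'\ge p$ and $p'<p$ separately shows that $|p'-p-r'|\le(e^a-1)p+r$.

Let $u=\E_{\nu'}f-\E_\nu f$. Then
\[
u=\int(f-\E_\nu f)(p'-p-r')+\int(f-\E_{\nu'}f)\,r'+u\int r' .
\]
By the Cauchy--Schwarz inequality,
$|u|\le(e^a-1+\sqrt b)\sd_\nu f+\sqrt b\,\sd_{\nu'}f+b|u|$. The claim follows, since $b\le\frac12$ and
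$e^{2\eps}-1\le6.4\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dp}]
We may assume that the mean squared error is finite. We may also assume that $\cA$ outputs symmetric
matrices, since symmetrizing the output does not increase the error.

\emph{Averaging over rotations.} Define $\bar\cA(M)=V^\top\cA(VMV^\top)V$, with $V$ Haar-distributed and
independent of the randomness of $\cA$. The neighbor relation is invariant under rotations, and both
privacy notions are preserved by mixtures. So $\bar\cA$ satisfies the same privacy guarantee as $\cA$.

Let $X=\bar\cA(\Sigma)$. For orthogonal $Q$, the matrix $\bar\cA(Q\Sigma Q^\top)$ has the law of $QXQ^\top$. In
particular $\E X=\diag(\mu)$ for some $\mu$. With $s_{ij}=\sd X_{ij}$, the error that we must bound is
\begin{equation}\label{eq:bv}
\E\|X-\Lambda\|_F^2=\|\lambda-\mu\|_2^2+\sum_{i,j}s_{ij}^2 .
\end{equation}

\emph{Two inputs with a common neighbor.} Every positive semidefinite matrix $Y$ is the covariance
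matrix of a dataset with rows of norm at most $1$, and we can append a zero row to this dataset. So $Y$
and $Y+xx^\top$ are neighbors whenever $\|x\|_2\le1$.

Fix $i<j$, and choose $\theta\in(0,\pi/4]$ with $\sin2\theta=1/\max(1,\Delta_{ij})$. Let
$M_\pm=Q_{\pm\theta}\Sigma Q_{\pm\theta}^\top$ and $a=\Delta_{ij}\sin2\theta\le1$. Then
\[
M_+-M_-=a(e_ie_j^\top+e_je_i^\top)=xx^\top-yy^\top,\qquad
x=\sqrt{a/2}\,(e_i+e_j),\quad y=\sqrt{a/2}\,(e_i-e_j).
\]
Both $x$ and $y$ have norm at most $1$. Hence $M_++yy^\top=M_-+xx^\top$ is a common neighbor of $M_+$ and
$M_-$.

By \eqref{eq:rot}, the $(i,j)$ entry of $\bar\cA(M_\pm)$ has mean $\pm\frac12(\mu_i-\mu_j)\sin2\theta$. Its
standard deviation is at most $\frac12(s_{ii}+s_{jj})\sin2\theta+s_{ij}$. Lemma \ref{lem:mean} gives
\begin{equation}\label{eq:pair}
|\mu_i-\mu_j|\le30\eps\,\big(s_{ii}+s_{jj}+\max(1,\Delta_{ij})\,s_{ij}\big).
\end{equation}

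\emph{Summing over pairs.} Take $\tau=1/\eps^2$ in \eqref{eq:eta}. Then $\eta_i\ge1$, and so
$\eps^2q_{ij}\max(1,\Delta_{ij})^2\le1$. Square \eqref{eq:pair}, multiply by $q_{ij}$, and sum over $i\ne j$. The
row and column sums of $q$ are at most $4$, so we obtain $\cD_\tau(\mu)\le C\sum_{i,j}s_{ij}^2$. By Lemma
\ref{lem:closed} and \eqref{eq:bv},
\[
\tfrac1{660}\cR_\tau(\lambda)\le\cD_\tau(\lambda)\le2\cD_\tau(\mu)+20\|\lambda-\mu\|_2^2
\le C\,\E\|X-\Lambda\|_F^2 .\qedhere
\]
\end{proof}

\section{Proof of Corollary \ref{cor:cov} -- Covariance Matrix Approximation}

\begin{proof}[Proof of Corollary \ref{cor:cov}]
Let $\lambda=(\sigma_1,\dots,\sigma_k,0,\dots,0)$, so that $H=M_k$. We have
\[
\cD_\tau(\lambda)=\sum_{i,j\le k}q_{ij}\Delta_{ij}^2+\sum_{i\le k<j}(q_{ij}+q_{ji})\,\sigma_i^2 .
\]
We use three facts: $q_{ij}\Delta_{ij}^2\le\tau$; $q_{ji}\le4q_{ij}$; and $\sigma_k\le\sigma_i\le\sigma_k+\Delta_{ij}$ for
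$i\le k<j$. They give
\begin{equation}\label{eq:Dk}
\sigma_k^2S_k\le\cD_\tau(\lambda)\le10\,\sigma_k^2S_k+4\tau kd .
\end{equation}

\emph{Upper bounds.} Let $\xi=\|\hat M_k-\hat H\|_F=(\sum_{i\le k}(\hat\sigma_i-\sigma_i)^2)^{1/2}$. By Weyl's
inequality, $\E\xi^2\le\tau k\,\E\|Z\|_2^2=O(\tau kd)$. Since $\|\hat M_k-M_k\|_F\le\xi+\|\hat H-H\|_F$, the
upper bound in expectation follows from Theorem \ref{thm:main} and \eqref{eq:Dk}.

For the tail bound, $\xi$ is a $1$-Lipschitz function of $\hat M$, by the Hoffman--Wielandt inequality. By
Gaussian concentration, $\xi^2\le C\tau(kd+\log(e/\alpha))$ with probability at least $1-\alpha/2$. Every ratio
$(\lambda_i-\lambda_j)/\Delta_{ij}$ with $i<j$ is at most $\sigma_k/(\sigma_k-\sigma_{k+1})$, and at most $kd$ of these
ratios are nonzero. Also $\sigma_k/(\sigma_k-\sigma_{k+1})\ge1$. Now apply the first bound of Theorem
\ref{thm:tail} with $\alpha/2$.

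\emph{Lower bound.} The map $\hat M\mapsto\hat M_k$ satisfies the hypotheses of Lemma \ref{lem:cr}. Therefore
\begin{equation}\label{eq:lowk}
\E\|\hat M_k-M_k\|_F^2\ge\cR_\tau(\lambda)\ge\tfrac1{11}\cD_\tau(\lambda)\ge\tfrac1{11}\sigma_k^2S_k .
\end{equation}
It remains to prove a lower bound of $\Omega(\tau kd)$.

There is a universal $c_0>0$ such that the event
$\mathcal G=\{\gamma_{\lceil d/4\rceil}(Z)\ge c_0\sqrt d\}$ has probability at least $c_0$ for every $d$. For
large $d$ this follows from the semicircle law. For the finitely many remaining $d$ it holds because $Z$
has full support. Put $b=c_0\sqrt{\tau d}$, $n_1=\lceil k/8\rceil$ and $n_2=\lceil k/4\rceil$. At least one of the
following cases holds.

\emph{Case 1: $k\ge15d/16$.} The matrix $\hat M_k-M_k$ differs from $\sqrt\tau Z$ by a matrix of rank at most
$2(d-k)\le d/8$. By Weyl's inequalities, on $\mathcal G$ it has at least $d/8$ eigenvalues that are at least
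$b$. So its squared norm is at least $b^2d/8$ on $\mathcal G$.

\emph{Case 2: $\sigma_{n_1}\le b/2$.} Since $M$ is positive semidefinite, on $\mathcal G$ we have $\hat\sigma_i\ge b$ for
all $i\le n_2$. Thus $\gamma_i(\hat M_k)-\gamma_i(M_k)\ge b/2$ for $n_1\le i\le n_2$, and there are at least $k/8$
such indices. By the Hoffman--Wielandt inequality, $\|\hat M_k-M_k\|_F^2\ge b^2k/32$ on $\mathcal G$.

\emph{Case 3: $k<15d/16$ and $\sigma_{n_1}>b/2$.} For $i\le n_1$ and $j>k$ we have $\Delta_{ij}\le\sigma_i$ and
$\eta_i\le\sqrt{\tau d}\le2\sigma_i/c_0$. So $q_{ij}\sigma_i^2\ge\tau(1+2/c_0)^{-2}$. There are at least $kd/128$ such
pairs, so $\cD_\tau(\lambda)=\Omega(\tau kd)$, and \eqref{eq:lowk} applies.

In each case $\E\|\hat M_k-M_k\|_F^2=\Omega(\tau kd)$.
\end{proof}

\section{Proof of Corollary \ref{cor:sub} -- Subspace Recovery}

\begin{proof}[Proof of Corollary \ref{cor:sub}]
Let $\lambda_i=1$ for $i\le k$ and $\lambda_i=0$ for $i>k$, so that $H=P_k$ and $\hat H=\hat P_k$. The second claim
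is \eqref{eq:first}. By Lemma \ref{lem:closed}, the quantity
$\cD_\tau(\lambda)=\sum_{i\le k<j}(q_{ij}+q_{ji})$ lies between $S_k$ and $5S_k$. The first claim now follows from
Theorem \ref{thm:main}.
\end{proof}

\section{Conclusion and Future Work}

We have determined the Frobenius error of the Gaussian mechanism up to a constant factor, for all input
spectra and all target spectra. Under concentrated DP, the same expression is the optimal error among
all mechanisms that take the covariance matrix as input.

Several questions remain. Under $(\eps,\delta)$-DP, the optimal squared error lies between
$c\,\cR_{1/\eps^2}$ and $6\,\cR_{4\log(1.25/\delta)/\eps^2}$, and we have not determined which spectra force the
factor $\log\frac1\delta$. We also do not know the optimal error of algorithms that read the rows of the
dataset. Finally, our upper bound relies on the rotation invariance of Gaussian noise and on the identity
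\eqref{eq:deriv}. Extensions to other noise distributions, or to the spectral norm, would need further
ideas.

\end{document}
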